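# Quasi-linear algorithms for the modular matrix of affine Kac-Moody algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The modular matrix $S$ of a rank $r$ affine algebra is usually computed entry by entry, at a cost of order $r^3$ each. We show that a row needs only a bounded number of operations per entry, and that $S$ can be applied to a vector of length $N$ in $O(N\log N)$ operations. The constants depend on neither the algebra nor the level. Complete fusion products are obtained at the same cost. When level and rank are comparable, an isolated entry takes $O(r^2\log r)$ operations.

## 1. Introduction

This letter concerns the cost of computing with the Kac-Peterson matrix $S$, which describes how the level $k$ characters of $X_r^{(1)}$ transform under $\tau\mapsto-1/\tau$. Let $P_+^k$ be the set of integrable highest weights. Write $N=|P_+^k|$, $\kappa=k+h^\vee$ and $e(t)=\exp[2\pi\mathrm it]$. Then [2]

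$$S_{\lambda\mu}=c\,\mathcal A(\lambda+\rho,\mu+\rho),\qquad c=\mathrm i^{|\Delta_+|}\,|P/\kappa Q^\vee|^{-1/2},\tag{1a}$$

$$\mathcal A(x,y)=\sum_{w\in W}(\det w)\,e(-wx\cdot y/\kappa),\tag{1b}$$

where $W$ is the finite Weyl group, $P$ the weight lattice and $Q^\vee$ the coroot lattice.

Gannon [1] reduced (1b) to determinants: one or two for a classical algebra (see also [4]), and a sum over cosets for an exceptional one. His algorithm spends $O(r^3)$ operations on each entry. The recent bound on matrix multiplication [5] lowers this to $r^{9/4+o(1)}$.

Applications seldom ask for an isolated entry. Verlinde's formula [3] for the fusion coefficients,

$$N_{\lambda\mu}^\nu=\sum_{\gamma\in P_+^k}\frac{S_{\lambda\gamma}S_{\mu\gamma}S_{\nu\gamma}^*}{S_{0\gamma}},\tag{2}$$

calls for three rows of $S$ and the product of $S^*$ with a vector. We therefore consider three tasks: rows, products and entries. Let $\phi(\kappa)\ge1$ be such that a discrete Fourier transform (DFT) of any length $n\le2\kappa$ costs at most $n\phi(\kappa)$ operations. We may take $\phi(\kappa)=O(\log\kappa)$ [6].

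**Theorem.** *Let $X_r$ be any simple Lie algebra, $k\ge2$ and $m=\min(r,k)$. The following bounds hold deterministically, with absolute constants.*

*(a) Any row of $S$ can be computed in $O(N)$ operations. For the classical algebras, $26N+O(\kappa)$ suffice.*

*(b) For any $f\in\mathbb C^N$, the vector $Sf$ can be computed in $O(N\log N)$ operations. It can also be computed in $O(Nm\log\kappa)$, and in $O(Nm^2\phi(\kappa))$, operations.*

*(c) Any entry of $S$ can be computed in $O(m\kappa\log\kappa)$ operations.*

The first bound in (b) uses a result of [7], stated in §3.3. Nothing else depends on that result. At level 1, $S$ is a one-dimensional Fourier or sine transform or has size at most 4, so we omit that case.

The direct fast method for $Sf$ is a DFT on $P/\kappa Q^\vee$, a group with at least $|W|N$ elements. Part (b) removes the factor $|W|$. For $A_{11}$ at level 12, for instance, $N=1\,352\,078$ and the group has about $1.8\times10^{16}$ elements. We replace it by an exterior power of dimension $2\,496\,144$.

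## 2. Review and statement of the problems

We count additions, subtractions, multiplications and divisions of complex numbers, including those needed to prepare constants. Zero tests, sign changes and the handling of indices are not counted. Each algorithm evaluates $O(1)$ exponentials and square roots, and reads its trigonometric values from tables of powers. Note that $\kappa=O(N)$ for $k\ge2$: for a classical algebra, $N>\max(r,k)$ and $\kappa\le k+2r$.

*2.1. One-dimensional transforms.* Fix a modulus $K$, which will be $\kappa$ or $2\kappa$. The *standard matrices* are $F=(e(-ab/K))_{0\le a,b<K}$ and the eight matrices

$$\mathrm{Cos}^{\epsilon\eta}=(\cos(2\pi xy/K)),\qquad \mathrm{Sin}^{\epsilon\eta}=(\sin(2\pi xy/K)).\tag{3a}$$

Here $\epsilon,\eta\in\{0,\frac12\}$, $x\in\mathbb Z+\epsilon$, $y\in\mathbb Z+\eta$ and $0\le x,y\le K/2$. Zero rows and columns are deleted.

The matrices (3a) are the even and odd parts of the DFT with periodic or antiperiodic boundary conditions. So each is square, of some size $L$ with $|L-K/2|\le1$, and can be applied with one DFT of length $K$ and $O(K)$ further operations. Unitarity of the DFT gives, for each such $M$,

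$$(M^{-1})^T=(4/K)\,\omega M\omega,\tag{3b}$$

where $\omega$ is diagonal, with entries $\frac12$ at the indices $0$ and $K/2$ and $1$ elsewhere.

This determines $|\det M|$. The sign is $(-1)^{L(L-1)/2}$. Indeed, the first row is positive, and the rows are that row times polynomials in $\cos(2\pi y/K)$ of degrees $0,\ldots,L-1$ with positive leading coefficients. Likewise $F^{-1}$ is $F/K$ with its columns permuted, and $\det F$ is a Vandermonde product. All these determinants cost $O(K)$ operations.

*2.2. Exterior powers.* Let $\Lambda^pM$ be the matrix of $p\times p$ minors of an invertible $L\times L$ matrix $M$. Jacobi's identity, which underlies rank-level duality [4], is

$$\det M_{I,J}=(-1)^{\sum I+\sum J}\,\det M\,\det\big((M^{-1})^T\big)_{I^c,J^c}.\tag{4}$$

For a standard matrix, $(M^{-1})^T$ differs from $M$ only by monomial factors. We may therefore replace $p$ by $L-p$, and assume $1\le p\le L/2$ (the case $p=0$ is a scalar). Our problems are to compute a row of $\Lambda^pM$, its action on a vector, and one of its entries, and then to reduce $S$ to such matrices.

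*2.3. Earlier work.* Fast transforms attached to Weyl groups are derived in [8], by a scheme which decomposes the grid and is worked out there in low rank. Permutation symmetry is exploited in the FFTs of [9]. We know of no earlier quasi-linear bound for $Sf$ which is uniform in rank and level.

Applying $\Lambda^pM$ is also a problem about free fermions. The standard method factors $M$ into $O(L^2)$ Givens rotations [10]. Shorter networks for Fourier and sine transforms of special lengths appear in [11]. In [7], the matrix $F$ of any length is factored into $O(\log^4K)$ layers without extra coordinates. We need depth $O(\log K)$ for all the matrices (3a). A further difficulty is that for $A_r$ the natural exterior power is larger than $S$ by the unbounded factor $\kappa/(r+1)$.

## 3. The formulas and algorithms

The saving comes from sharing work between minors. We treat the three problems of §2.2 first, and then the algebras in turn.

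*3.1. Rows.* The following recursion on Schur complements is similar to the one used for principal minors in [12].

**Lemma 1.** *Let $t=p/L\le\frac12$. All maximal minors of a $p\times L$ matrix can be computed with at most*

$$\Big(\frac3{(1-t)^2}+\frac{6t^2}{(1-t)^3}\Big)\binom Lp\le24\binom Lp$$

*operations.*

*Proof.* For $s=p,p-1,\ldots,1$ and each prefix $j_1<\cdots<j_{p-s}\le L-s$, we construct a matrix with $s$ rows and with columns labelled by the $j>j_{p-s}$. Its maximal minors will be the desired minors which begin with that prefix. For $s=p$ take the given matrix.

To extend a prefix by one label, let $u$ be the column with that label. If $u=0$, the new matrix is zero. Otherwise choose $u_i\ne0$, replace each later column $z$ by $(z_l-u_lz_i/u_i)_{l\ne i}$, and multiply the first row by $(-1)^{i-1}u_i$. A new column of length $s\ge2$ costs $2s+2\le3s$ operations. For $s=1$ it is $\pm(u_iz_l-u_lz_i)$, which costs 3.

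Separating $j\le L-s+1$ from $j>L-s+1$, the number of columns at stage $s$ is at most

$$\binom{L-s+1}{p-s+1}+(s-1)\binom{L-s}{p-s}\le\big(t^{s-1}+(s-1)t^s\big)\binom Lp .$$

Multiply by $3s$ and sum over $s$. ∎

*3.2. A simple transform.* Transforming an antisymmetric array one axis at a time destroys its symmetry, and can enlarge it by a factor of about $2^p$. Newton's identities avoid this, much as in the Faddeev-LeVerrier algorithm.

**Lemma 2.** *For any $L\times L$ matrix $M$, one can apply $\Lambda^pM$ using $p\binom L{p-1}$ matrix-vector products by $M$ and $2p^2\binom Lp$ other operations.*

*Proof.* View the input $f$ as an antisymmetric function of $p$ arguments, and let $M_i$ act on the $i$th. We want $M_1\cdots M_pf$. With $\sigma_j$ the elementary symmetric polynomials, put

$$E_j=\sigma_j(M_1,\ldots,M_p)f,\qquad H_j=\sigma_j(M_2,\ldots,M_p)f .$$

Then $H_0=f$. Let $\tau_i$ exchange arguments $1$ and $i$. Since $\tau_if=-f$ and $j\sigma_j=\sum_iM_i\,\sigma_{j-1}(M_l:l\ne i)$, we have

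$$jE_j=\Big(1-\sum_{i=2}^p\tau_i\Big)M_1H_{j-1},\qquad H_j=E_j-M_1H_{j-1}.\tag{5}$$

Each $H_j$ is antisymmetric in its last $p-1$ arguments, so $M_1H_{j-1}$ needs $\binom L{p-1}$ products by $M$. Each equation in (5) then costs at most $p\binom Lp$ operations. After $p$ steps we reach $E_p$. ∎

For $p\le L/2$ we have $L\binom L{p-1}\le2p\binom Lp$. So for a standard matrix the cost is $O(p^2\phi(\kappa))$ per coordinate.

*3.3. A faster transform.* A *layer* is a square matrix which is a direct sum of $1\times1$ and $2\times2$ blocks, possibly singular, for some partition of the coordinates. Call a product of $O(\log K)$ layers *shallow*. Permutation matrices are shallow, being products of two involutions. So are the Fourier matrices of power-of-two size $O(K)$, and their inverses.

Unipotent bidiagonal maps $x_i\mapsto x_i+c_ix_{i-1}$ of size $O(K)$ are also shallow, by cyclic reduction. First update the even coordinates. Next apply $x_i\mapsto x_i-c_ic_{i-1}x_{i-2}$ recursively to the odd ones. Finally add to each odd coordinate $c_i$ times its updated predecessor.

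The usual FFT for arbitrary $K$ pads with zeros. We cannot afford this, since doubling $L$ multiplies $\binom Lp$ by at least $2^p$. Instead we borrow coordinates and later restore them, a device found in [13] and [7].

Call a matrix *structured* if it is a sum of $O(1)$ products of $O(1)$ Toeplitz, Hankel and diagonal matrices, all of dimensions $O(K)$. Sums, products and contiguous blocks of structured matrices are structured. We may assume $K\ge64$, as bounded sizes are trivial.

**Lemma 3.** *If $X$ is a structured $d\times d$ matrix and $d\ge K/4$, then the shears $\left(\begin{smallmatrix}I&0\\X&I\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}I&X\\0&I\end{smallmatrix}\right)$ are shallow.*

*Proof.* Let $q$ be the power of two with $d/8<q\le d/4$. Cut every index range into $O(1)$ intervals of length at most $q$. Each Toeplitz block is a corner of a circulant of size $2q$, and each Hankel block is a permuted Toeplitz block. Circulants are diagonalised by the Fourier matrix. Every diagonal matrix, including a coordinate projection, is a difference of two invertible ones.

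Expanding, $X$ is a sum of $O(1)$ terms, each supported on one block and equal there to a corner $\pi Y\iota$ of an invertible $2q\times2q$ matrix $Y$. Here $\pi$ and $\iota$ are a coordinate projection and inclusion, and $Y^{\pm1}$ are shallow.

Shears compose by adding their blocks, so it suffices to perform $y\leftarrow y+\pi Y\iota x$. The vectors $x,y$ occupy at most $2q$ of the $2d$ coordinates. Let $z$ consist of $2q$ others, with arbitrary contents, and perform in order

$$z\leftarrow Yz,\quad y\leftarrow y-\pi z,\quad z\leftarrow Y^{-1}z,\quad z\leftarrow z+\iota x,$$
$$z\leftarrow Yz,\quad y\leftarrow y+\pi z,\quad z\leftarrow Y^{-1}z,\quad z\leftarrow z-\iota x .$$

This restores $z$ and changes $y$ as required. The other shear is the same with the two halves exchanged. ∎

**Lemma 4.** *Every standard matrix of size $L$ is a submatrix of a shallow matrix of size $L+O(1)$. The layers can be prepared in $O(K\log K)$ operations.*

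*Proof.* (i) Let $M=2\,\mathrm{Cos}^{00}\omega$ be the restriction of $F$ to even functions, so that $M^2=KI$. The function $g(x)=e((K+1)x^2/2K)$ is even and $K$-periodic, and

$$g(x\mp y)=g(x)g(y)\,e(\mp xy/K).$$

Hence $M$ and $M^{-1}$ are structured. Moreover $gFg$ is convolution by $g$, as in Bluestein's algorithm [6]. So it equals $F^{-1}\hat gF$, where $\hat g=Fg$ is even and nowhere zero. Restricting to even functions,

$$M=g^{-1}\,(M^{-1}\hat gM)\,g^{-1}.\tag{6}$$

It is thus enough to show that $M^{-1}DM$ is shallow for diagonal $D$.

If the size is odd, append a diagonal entry 1 to every matrix in (6). Split $M$ into $d\times d$ blocks $M_{ij}$, noting that $d\ge K/4$. The block $M_{11}$ is the restriction to even vectors of $(e(-xy/K))_{|x|,|y|<d}$. Up to a diagonal factor this is a Vandermonde matrix $V=(z_y^i)$, with distinct nodes $z_y=e(-y/K)$. Put $\psi(z)=\prod_y(z-z_y)=\sum_j\psi_jz^j$. Lagrange interpolation gives

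$$V^{-1}=(\psi_{i+j+1})\,V^T\,\mathrm{diag}(1/\psi'(z_y)).$$

So $M_{11}$ is invertible and its inverse is structured. The Schur complement $\Sigma=M_{22}-M_{21}M_{11}^{-1}M_{12}$ is then structured, as is $\Sigma^{-1}=(M^{-1})_{22}$. Now

$$M=(M_{11}\oplus\Sigma)\,U,\qquad U=\begin{pmatrix}I&0\\\Sigma^{-1}M_{21}&I\end{pmatrix}\begin{pmatrix}I&M_{11}^{-1}M_{12}\\0&I\end{pmatrix},$$

and $U^{\pm1}$ are shallow by Lemma 3. For $D=D_1\oplus D_2$ we get

$$M^{-1}DM=U^{-1}\big(M_{11}^{-1}D_1M_{11}\oplus\Sigma^{-1}D_2\Sigma\big)U .$$

For $Z=M_{11}$ or $\Sigma$, Whitehead's identity

$$\Omega:=\begin{pmatrix}0&-Z^{-1}\\Z&0\end{pmatrix}=\begin{pmatrix}I&-Z^{-1}\\0&I\end{pmatrix}\begin{pmatrix}I&0\\Z&I\end{pmatrix}\begin{pmatrix}I&-Z^{-1}\\0&I\end{pmatrix}$$

shows that $\Omega^{\pm1}$ are shallow. Therefore so is $\Omega^{-1}(I\oplus D_i)\Omega=Z^{-1}D_iZ\oplus I$. After exchanging the two halves in the case $Z=\Sigma$, the product of these two matrices is the middle factor above. This settles $\mathrm{Cos}^{00}$.

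(ii) Submatrices of shallow matrices of size $K/2+O(1)$ are closed under transposition. They are also closed under products, by inserting a partial permutation matrix. With $\alpha=2\pi y/K$ we have

$$2\cos(\alpha/2)\cos x\alpha=\cos(x-\tfrac12)\alpha+\cos(x+\tfrac12)\alpha,$$
$$2\sin(\alpha/2)\sin x\alpha=\cos(x-\tfrac12)\alpha-\cos(x+\tfrac12)\alpha .$$

We use the first only for $x\in\mathbb Z+\frac12$. Where a prefactor vanishes, the column sought is zero. Where $x\pm\frac12$ leaves $[0,K/2]$, the two cosines agree up to a sign depending only on $\eta$. So each identity expresses a new matrix as a product of an old one, two diagonal matrices, and a submatrix of a unipotent bidiagonal matrix.

The first identity and transposition produce all four cosine matrices from $\mathrm{Cos}^{00}$. The second produces the four sine matrices.

(iii) One layer separates even and odd functions, on which $F$ acts as $M$ and $-2\mathrm i\,\mathrm{Sin}^{00}$. This settles $F$.

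Finally, the $\psi_j$ come from the $q$-binomial theorem, and the $\psi'(z_y)$ from running products of the numbers $1-e(j/K)$. The other constants need $O(1)$ DFTs and $O(K)$ operations per layer. ∎

We use the following result of [7, §2]. *Let $R=\frac12\left(\begin{smallmatrix}1+\mathrm i&1-\mathrm i\\1-\mathrm i&1+\mathrm i\end{smallmatrix}\right)$. There is a constant $0<\theta<1$ such that $R^{\otimes j}$ can be applied to a vector, exactly and deterministically, in $O(2^j(j+1)^\theta)$ operations.*

**Lemma 5.** *Let $M$ be standard, $1\le p\le L/2$ and $\mathcal N=\binom Lp$. Then $\Lambda^pM$ can be applied in $O(\mathcal Np\log K)$ operations. With the result just quoted, $O(\mathcal N\log\mathcal N)$ suffice.*

*Proof.* The exterior power of a submatrix is a submatrix of the exterior power, and $\binom{L+O(1)}p=O(\mathcal N)$. By Lemma 4 we need only apply $O(\log K)$ exterior powers of layers.

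Apply the blocks of a layer one after another, as in [11]. A $2\times2$ block fixes the basis vectors involving neither of its indices, and scales those involving both. It mixes the rest in pairs. Each basis vector is affected by at most $p$ blocks, at a cost of at most 3 operations each. This gives the first bound.

For the second, note that $R\,\mathrm{diag}(1,u)\,R$ has cross-ratio $((1-u)/(1+u))^2$. So every invertible $2\times2$ matrix without zero entries has the form $D_1RD_2RD_3$ with the $D_i$ diagonal. The unit shear is a product of two such matrices. By Gaussian elimination, a layer is therefore a product of $O(1)$ matrices, each either monomial (possibly singular) or of the form $R\oplus\cdots\oplus R\oplus I$.

The exterior power of a monomial matrix is monomial. Its entries are found by extending prefixes, with $\sum_s\binom{L-s}{p-s}=O(\mathcal N)$ multiplications. The exterior power of $R\oplus\cdots\oplus R\oplus I$ is a direct sum of scalar multiples of matrices $R^{\otimes j}$ with $j\le p$. (A similar decomposition is used in [7].) So the total cost is $O(\mathcal Np^\theta\log L)$. Since $\mathcal N\ge(L/p)^p\ge2^p$,

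$$p^\theta\log L\le p^\theta\log p+p\log(L/p)=O(\log\mathcal N).\qquad∎$$

The same estimate shows that the first bound is $O(\mathcal N\log\mathcal N\log\log\mathcal N)$.

*3.4. Isolated entries.* Here we adapt Wiedemann's method with diagonal preconditioning [14]. Randomness is removed by repeated squaring, as in the witness theorem of [15].

**Lemma 6.** *A $p\times p$ minor of a standard matrix can be computed in $O(pK\log K)$ operations.*

*Proof.* Let $Z$ be the submatrix, doubled in the case of (3a). Its entries are algebraic integers in $\mathbb Q(e(1/4K))$, all of whose conjugates have modulus at most 2.

For $D=\mathrm{diag}(d_i)$ and vectors $u,v$, compute $s_j=u^T(DZ)^jv$ for $0\le j<2p$. This takes $O(p)$ DFTs. Put $\mathcal H=\det(s_{i+j})_{0\le i,j<p}$. The Berlekamp-Massey algorithm finds the minimal polynomial of the sequence in $O(p^2)$ operations. It has degree $p$ exactly when $\mathcal H\ne0$. In that case it is the characteristic polynomial $\chi$ of $DZ$, and yields $\det Z$.

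Suppose $\det Z\ne0$. The polynomial $\chi(t,d)$ has degree at most 1 in each $d_i$. So a repeated irreducible factor is free of the $d_i$, and divides $\chi(t,0)=t^p$. This is impossible because $\chi(0,d)\ne0$. Thus $DZ$ has distinct eigenvalues for generic $d$, and $\mathcal H$ is a nonzero polynomial in the $3p$ variables $d_i,u_i,v_i$.

The degree of $\mathcal H$ in each variable is at most $p^2$. Under every embedding, the moduli of its coefficients sum to at most $\beta=p!\,(2p)^{2p^2}$. Taking norms, a nonzero coefficient has modulus at least $\beta^{-4K}$.

Let $Q$ be the least power of two exceeding $p^2$, and $T$ the least number $2^{2^j}$ exceeding $\beta^{4K+1}$. Give the $i$th variable the value $T^{Q^i}$. This takes $O(\log K+p\log p)$ squarings. Distinct monomials become distinct powers of $T$, and the highest term outweighs the rest. So at this point $\mathcal H\ne0$ whenever $\det Z\ne0$. If we find $\mathcal H=0$, we return 0. ∎

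*3.A. The A-series.* Put $n=r+1$ and $K=\kappa=k+n$, and let $\zeta=e(-1/\kappa)$. Represent $\lambda+\rho$ and $\mu+\rho$ by decreasing vectors $a,b\in\mathbb Z^n$, each defined modulo $\mathbf 1=(1,\ldots,1)$. With $|a|=\sum a_i$, we have [1]

$$\mathcal A(a,b)=e(|a||b|/n\kappa)\,\det(\zeta^{a_ib_j})_{1\le i,j\le n}.\tag{A.1}$$

Part (c) of the Theorem follows from (4) and Lemma 6.

Normalise $a_n=0$. The weights then correspond to the $r$-subsets of $\{1,\ldots,\kappa-1\}$, and $|a|$ takes at most $N$ consecutive values.

For part (a), take $b_n=0$ too. The determinant in (A.1) is then an $r\times r$ minor of $G=(\zeta^{ij}-1)_{0<i,j<\kappa}$. Here $G^{-1}=(\zeta^{-ij}/\kappa)$ and $\det G=\det F$. By (4) and Lemma 1, the minors in a row cost at most $24N+O(\kappa)$ operations. Tabulating the phases and multiplying by them costs $2N$ more.

For part (b), the phase in (A.1) couples $a$ with $b$, and must be removed. Normalise $b$ instead so that $t=|b|$ lies in $\{0,\ldots,n-1\}$. Let $u_j$, $j\in\mathbb Z/\kappa$, be the standard basis of $\mathbb C^\kappa$, and write $[a]=u_{a_1}\wedge\cdots\wedge u_{a_n}$. Then

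$$\text{the coefficient of }[b]\text{ in }\Lambda^nF\,[a-s\mathbf 1]\ \text{ is }\ e(st/\kappa)\det(\zeta^{a_ib_j}).\tag{A.2}$$

The phase we want is $z^t$, where $z=e(|a|/n\kappa)$. Only $n$ values of $t$ occur, so we can obtain it by combining translates of $a$.

*Case $n\le k$.* The numbers $z_l=e(a_l/\kappa)$ are distinct. Put

$$c_l(a)=\prod_{i\ne l}\frac{z-z_i}{z_l-z_i},\qquad v=\sum_af(a)\sum_{l=1}^nc_l(a)\,[a-a_l\mathbf 1].\tag{A.3}$$

Lagrange interpolation gives $\sum_lc_l(a)z_l^t=z^t$ for $0\le t<n$. By (A.2), the coefficient of $[b]$ in $\Lambda^nFv$ is therefore $\sum_af(a)\mathcal A(a,b)$.

Every term of $v$ contains $u_0$. Write $v=u_0\wedge v'$, so that

$$\Lambda^nFv=\Big(\sum_ju_j\Big)\wedge\Lambda^rFv'.\tag{A.4}$$

The matrix $\Lambda^rF$ has size $\binom\kappa r=N\kappa/(k+1)<2N$. Each of the $N$ coefficients we need is an alternating sum of $n$ coordinates of $\Lambda^rFv'$.

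It remains to count the cost of (A.3). For each $a$, the $n$ numerators take $O(n)$ operations, using partial products from both ends. The denominator is

$$z_l^r\prod_{i\ne l}\big(1-e((a_i-a_l)/\kappa)\big).$$

This product depends only on the set $a-a_l\mathbf 1$ modulo $\kappa$, which is one of the $N$ sets containing 0. So all these products can be tabulated in $O(nN)$ operations. The whole overhead is $O(nN)$, and here $n=m+1=O(\log N)$.

*Case $n>k$.* Now $\Lambda^nF$ has size $N\kappa/n<2N$, and we can use it directly. The simple current $J$ sends $a$ to $(a_n+\kappa,a_1,\ldots,a_r)$. By (A.1) it multiplies $\mathcal A(a,b)$ by $(-1)^re(t/n)$. So the $J$-orbit of $a$, of size $d$ say, contributes $\gamma(t)\det(\zeta^{a_ib_j})$, where

$$\gamma(t)=z^t\sum_{j=0}^{d-1}(-1)^{rj}e(jt/n)\,f(J^ja),\qquad0\le t<n .$$

One DFT of length $n$ computes $\gamma$. Extend it by zero to $t<\kappa$. One DFT of length $\kappa$ then finds $c_s$ with $\gamma(t)=\sum_sc_se(st/\kappa)$. Let $v$ be the sum over all orbits of $\sum_sc_s[a-s\mathbf 1]$. By (A.2), $\Lambda^nFv$ again has the required coefficients.

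To count the orbits, recall that $J$ rotates the labels $(\lambda_0,\ldots,\lambda_r)$, whose sum is $k$. A power of $J$ of order $d>1$ has fixed points only if $d\mid k$, so fewer than $k$ nontrivial powers have any. Each fixes at most $N^{1/d}\le\sqrt N$ weights, because concatenating any $d$ of the possible repeating blocks gives distinct weights. Also $N=\binom{r+k}k\ge2^k$. By Burnside's lemma there are at most $(N+k\sqrt N)/n\le3N/n$ orbits. As $\kappa<2n$, the overhead is $O(N\phi(\kappa))$.

In both cases the degree of the exterior power is $m$, after (4) if needed. Lemmas 2 and 5 give part (b).

*3.C. The C-series.* In orthogonal coordinates, $x=\lambda+\rho$ is an $r$-subset of $\{1,\ldots,\kappa-1\}$, where $\kappa=k+r+1$. We have [1]

$$\mathcal A(x,y)=(-2\mathrm i)^r\det(\sin(\pi x_iy_j/\kappa)).\tag{C.1}$$

So $S$ is a scalar multiple of $\Lambda^r\mathrm{Sin}^{00}$, with $K=2\kappa$ and $L=r+k$. The Theorem follows from (4) and Lemmas 1, 2, 5 and 6.

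*3.BD. The B- and D-series.* Take $K=\kappa$, which is $k+2r-1$ for $B_r$ and $k+2r-2$ for $D_r$. The shifted weights are the $x\in(\mathbb Z+\epsilon)^r$, $\epsilon\in\{0,\frac12\}$, with $x_1+x_2<\kappa$ and

$$x_1>\cdots>x_r>0\quad(B_r),\qquad x_1>\cdots>x_{r-1}>|x_r|\quad(D_r).$$

The determinant formulas are, respectively,

$$\mathcal A(x,y)=\det(-2\mathrm i\sin(2\pi x_iy_j/\kappa)),\tag{B.1}$$

$$\mathcal A(x,y)=\tfrac12\det(2\cos(2\pi x_iy_j/\kappa))+\tfrac12\det(-2\mathrm i\sin(2\pi x_iy_j/\kappa)).\tag{D.1}$$

*Fold* $x$ by replacing $x_1$ with $\min(x_1,\kappa-x_1)$ and $x_r$ with $|x_r|$. The result is an $r$-subset of $[0,\kappa/2]$. Each determinant changes by a sign depending only on $x$ and the class $\eta$ of $y$. The corresponding statement holds when we fold $y$. So each determinant is zero or, up to a scalar and these signs, an entry of $\Lambda^r\mathrm{Cos}^{\epsilon\eta}$ or $\Lambda^r\mathrm{Sin}^{\epsilon\eta}$.

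Conversely, each $r$-subset of $(0,\kappa/2]\cap(\mathbb Z+\epsilon)$ is a shifted weight of $B_r$. Each $r$-subset of $[0,\kappa/2]\cap(\mathbb Z+\epsilon)$ is a shifted weight of $D_r$, and gives a second one if it omits 0. Hence, for fixed $\eta$, the sizes of the two or four exterior powers add up to at most $N$. Also $L\le\kappa/2+1$, so $\min(r,L-r)\le m$.

A row now costs at most $24N+O(\kappa)$ operations by Lemma 1, and $N$ more for the additions in (D.1). To compute $Sf$, do the following for each of the at most eight exterior powers: accumulate $f$ with signs on the folded sets, apply the exterior power, and read off the result with signs. Lemmas 2 and 5 give part (b), and Lemma 6 gives part (c).

*3.EFG. The exceptional algebras.* Parts (a) and (c) already follow from [1], since $r$ is bounded. For part (b) we use the coset decomposition of [1] once per vector, instead of once per entry.

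Take the equal-rank subalgebra in Table 1, and prime its data. The dot products agree, and $P\subset P'$. If $w_\ell$ runs through representatives of $W'\backslash W$, then

$$\sum_xf(x)\,\mathcal A(x,y)=\sum_x\sum_\ell(\det w_\ell)\,f(x)\,\mathcal A'(w_\ell x,y).\tag{E.1}$$

The function $\mathcal A'$ is antisymmetric in each argument under $W'\ltimes\kappa Q'^\vee$. Move $w_\ell x$ and $y$ into the alcove of that group, recording signs and dropping points on walls. Then (E.1) becomes $[W:W']\,N$ additions followed by one product with $S'$, at the same $\kappa$. For a semisimple subalgebra, $S'$ is a tensor product and is applied one factor at a time.

The size of $S'$ is at most $|P'/\kappa Q'^\vee|/|W'|$, while $N\sim|P/\kappa Q^\vee|/|W|$ as $k\to\infty$. So this size is at most $(\Gamma+o(1))N$, where

$$\Gamma=[W:W']\,|P'/Q'^\vee|\,/\,|P/Q^\vee| .$$

Part (b) follows from the classical cases, and the Theorem is proved. ∎

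For five algebras the content lies in the constants, so we make them explicit for $E_8$. The factor $|W|=696\,729\,600$ is replaced by $\Gamma=540$. At every level, Lemma 2 uses at most $64\binom L7\le\kappa^7/10080$ sine or cosine transforms, where $L=\lfloor\kappa/2\rfloor+1$. The row-column DFT on $P/\kappa Q^\vee$ uses $8\kappa^7$ Fourier transforms.

Similarly, a row for $E_8$ needs $(270+o(1))N$ minors as $k\to\infty$. By Lemma 1 they cost $3+o(1)$ operations each, and each entry needs 269 additions. That is $1079+o(1)$ operations per entry. Evaluating the 270 determinants of [1] separately by Gaussian elimination takes about $85\,000$.

## 4. Further remarks

*4.1. Error analysis and exact results.* Our counts refer to exact arithmetic, and we make no claim of floating-point stability. The constants in [7] are enormous, as are the numbers in the proof of Lemma 6. For implementation, the natural choices are Lemmas 1 and 2, and Lemma 6 with random $d,u,v$.

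Rounding can be avoided altogether on the route through Lemmas 1 and 2. It works over $\mathbb F_\ell$ for any prime $\ell\equiv1\pmod{48(r+1)\kappa}$. That field contains all the required roots of unity and square roots. The divisors are chosen pivots, small integers, and products of differences of distinct roots of unity, so none vanishes. By the Weyl denominator formula this includes the $S_{0\gamma}$.

*4.2. Fusion coefficients.* Recall that $S^*$ is $S$ composed with the permutation of charge conjugation. By (2), one coefficient $N_{\lambda\mu}^\nu$ costs $O(N)$ operations. The whole decomposition of $\lambda\otimes\mu$ costs $O(N\log N)$, where summing (2) for each $\nu$ costs order $N^2$. Since $S$ diagonalises the complexified fusion ring, any two of its elements can be multiplied in $O(N\log N)$ operations.

*4.3. Modular invariants.* A candidate $M$ with $\nu$ nonzero entries can be tested for $MS=SM$ in $O(\nu+N\log N)$ operations, without storing $S$. Compare $MSf$ with $SMf$, where $f$ is a random vector of zeros and ones. If $MS\ne SM$, they differ with probability at least $\frac12$.

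*4.4. Sharpness.* The cost in part (a) is proportional to the size of the output. Part (b) includes the ordinary sine transform, as the case $A_1$, and the best bound we know there is $N(\log N)^{1-\delta}$ with $\delta\approx0.003$ [7,16]. For each fixed algebra, our bound $O(Nm^2\phi(\kappa))$ inherits that saving.

Part (c) improves on fast determinant algorithms when level and rank are comparable, but not when the level is very large. There is a reason to expect this. Take $\kappa=p_1\cdots p_n$ for distinct large primes $p_j$, and $b_j=\kappa/p_j$. By the Chinese remainder theorem, the matrix in (A.1) can then be any matrix with distinct rows whose $j$th column consists of $p_j$th roots of unity.

We have not improved the cost of an isolated entry for an exceptional algebra, nor the algorithms of [1] for orbit representatives and parities.

## References

1. Gannon, T.: "Algorithms for affine Kac-Moody algebras", hep-th/0106123.
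2. Kac, V. G. and Peterson, D. H.: *Adv. Math.* **53** (1984), 125–264.
3. Verlinde, E.: *Nucl. Phys.* **B300** (1988), 360–376.
4. Mlawer, E. J., Naculich, S. G., Riggs, H. A. and Schnitzer, H. J.: *Nucl. Phys.* **B352** (1991), 863–896.
5. OpenAI: "An upper bound of 9/4 for the matrix multiplication exponent", preprint (2026), github.com/openai/math.
6. Bluestein, L. I.: *IEEE Trans. Audio Electroacoust.* **18** (1970), 451–455.
7. OpenAI: "An explicit power saving for the exact discrete Fourier transform", preprint (2026), github.com/openai/math.
8. Seifert, B.: "FFT and orthogonal discrete transform on weight lattices of semi-simple Lie groups", arXiv:1901.06254, and the work of Püschel and Rötteler cited there.
9. van der Hoeven, J., Lebreton, R. and Schost, É.: "Structured FFT and TFT: symmetric and lattice polynomials", *Proc. ISSAC 2013*, 355–362.
10. Sung, K. J. et al.: "ffsim: faster simulation of fermionic quantum circuits", arXiv:2605.03123.
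11. Ferris, A. J.: *Phys. Rev. Lett.* **113** (2014), 010401; Epple, H., Fries, P. and Hinrichsen, H.: "Implementing the sine transform of fermionic modes as a tensor network", arXiv:1705.10186.
12. Griffin, K. and Tsatsomeros, M. J.: *Linear Algebra Appl.* **419** (2006), 107–124.
13. Ben-Or, M. and Cleve, R.: *SIAM J. Comput.* **21** (1992), 54–58.
14. Wiedemann, D. H.: *IEEE Trans. Inform. Theory* **32** (1986), 54–62; Chen, L., Eberly, W., Kaltofen, E., Saunders, B. D., Turner, W. J. and Villard, G.: *Linear Algebra Appl.* **343–344** (2002), 119–146.
15. Blum, L., Cucker, F., Shub, M. and Smale, S.: *Complexity and Real Computation*, Springer, New York, 1998.
16. Yao, Z. and Liu, S.: "A numerical refinement of an exact discrete Fourier transform bound", arXiv:2611.01257.

**Table 1.** Subalgebras used in §3.EFG.

| Algebra | Subalgebra | Index of $W'$ | $\Gamma$ | Order of $W$ |
|---|---|---|---|---|
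| $G_2$ | $A_2$ | 2 | 2 | 12 |
| $F_4$ | $B_4$ | 3 | 3 | 1 152 |
| $E_6$ | $A_5A_1$ | 36 | 144 | 51 840 |
| $E_7$ | $D_6A_1$ | 63 | 252 | 2 903 040 |
| $E_8$ | $D_8$ | 135 | 540 | 696 729 600 |
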